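\documentclass[12pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prob}{Problem}[section]
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\df}{def}

\begin{document}
\title{The spectral Erd\H{o}s--P\'osa theorem\\ for every order and every size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\flushleft\large\bf Abstract}
Let $S_{n,2k-1}$ be the complete split graph with $2k-1$ dominating vertices, and let $P_{n,3k-1}$ be the $n$-vertex graph obtained by attaching pendant edges to one vertex of $K_{3k-1}$. Zhai and Liu proved that $S_{n,2k-1}$ maximizes the spectral radius among $n$-vertex graphs without $k$ independent cycles when $n\geq 230400k^4(2k-1)$. We solve this problem for all $n$ and $k$. For $k\geq2$ and $n\geq 3k$, the unique extremal graph is $S_{n,2k-1}$ if $n\geq\frac72k-1$, and $P_{n,3k-1}$ otherwise. The same two graphs are the only possible maximizers of the $A_\alpha$-spectral radius for every $\alpha\in[0,1)$, and for the signless Laplacian the transition occurs at $n=\frac{10}3k-1$. We also determine, for every $m$, the maximum spectral radius of an $m$-edge graph without $k$ independent cycles.

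\section{Introduction}

All graphs are finite and simple, and cycles are \emph{independent} if they are pairwise vertex-disjoint. A basic question of extremal graph theory asks how dense a graph without $k$ independent cycles can be. For $k=1$ these graphs are the forests, and on fewer than $3k$ vertices the complete graph is admissible. So the range of interest is $k\geq 2$ and $n\geq3k$.

There are two natural constructions. The \emph{complete split graph} $S_{n,p}$ is the join of $K_p$ and $n-p$ isolated vertices. The \emph{pineapple graph} $P_{n,p}$ is obtained from $K_p$ by attaching $n-p$ pendant edges to one vertex. Each cycle of $S_{n,2k-1}$ uses at least two of its $2k-1$ dominating vertices, and all cycles of $P_{n,3k-1}$ lie in a set of $3k-1$ vertices. Hence neither graph has $k$ independent cycles. Erd\H{o}s and P\'osa \cite{EP} showed in 1962 that $S_{n,2k-1}$ has the most edges when $n\geq24k$. Justesen \cite{J}, and also Rautenbach and Reed \cite{RR}, proved that for every $n\geq 3k$ the maximum number of edges is $\max\{e(S_{n,2k-1}),e(P_{n,3k-1})\}$. The two terms agree at $n=\frac{13}4k-1$. The minimum degree version is due to Corr\'adi and Hajnal.

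\begin{theorem}[\cite{CH}]\label{thmCH}
Let $k\geq1$. Every graph with at least $3k$ vertices and minimum degree at least $2k$ has $k$ independent cycles.
\end{theorem}

Let $A(G)$ and $D(G)$ be the adjacency matrix and the diagonal degree matrix of $G$. Following Nikiforov \cite{N}, put $A_\alpha(G)=\alpha D(G)+(1-\alpha)A(G)$, and let $\rho_\alpha(G)$ be its largest eigenvalue. Then $\rho(G)=\rho_0(G)$ is the \emph{spectral radius} and $q(G)=2\rho_{1/2}(G)$ is the \emph{signless Laplacian spectral radius}. In 2022, Zhai and Liu found a spectral analogue of the theorem of Erd\H{o}s and P\'osa.

\begin{theorem}[\cite{ZL}]\label{thmZL}
If $k\geq1$ and $n\geq230400k^4(2k-1)$, then $S_{n,2k-1}$ is the unique graph of maximum spectral radius among the $n$-vertex graphs without $k$ independent cycles.
\end{theorem}

Li, Yu and Zhang \cite{LYZ} obtained the same conclusion for $\rho_\alpha$ when $0<\alpha<1$ and $n$ is large in terms of $k$ and $\alpha$. Byrne, Desai and Tait \cite{BDT} gave a general theorem for problems of this kind, again for large $n$. At the other end of the range, a theorem of Duan, Han and Zhang \cite{DHZ} on clique factors shows that $P_{3k,3k-1}$ maximizes $\rho$ when $n=3k$ and $k\geq5$. For the related problem of forbidding $C_{2k+2}$, Kuang, Liu, Sun, Wang and Zeng \cite{KLSWZ} recently reduced the required order to a constant multiple of $k$, for large $k$.

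Our main result removes the hypothesis on the order from Theorem \ref{thmZL} and from its $A_\alpha$-version.

\begin{theorem}\label{thmA}
Let $k\geq2$, $n\geq3k$ and $0\leq\alpha<1$. If $G$ is an $n$-vertex graph without $k$ independent cycles, then
\[
\rho_\alpha(G)\leq\max\{\rho_\alpha(S_{n,2k-1}),\ \rho_\alpha(P_{n,3k-1})\},
\]
and equality is possible only if $G\cong S_{n,2k-1}$ or $G\cong P_{n,3k-1}$. Moreover:
\begin{itemize}
\item[\rm(i)] the unique graph maximizing $\rho$ is $S_{n,2k-1}$ if $n\geq\frac72k-1$, and $P_{n,3k-1}$ otherwise;
\item[\rm(ii)] the unique graph maximizing $q$ is $S_{n,2k-1}$ if $n\geq\frac{10}3k-1$, and $P_{n,3k-1}$ otherwise.
\end{itemize}
\end{theorem}

One may also prescribe the number $m$ of edges in place of the order. When nothing is forbidden, Rowlinson \cite{R} proved that the spectral radius is maximized by a clique together with at most one further vertex. For $m\leq\binom{3k-1}2$ this graph has fewer than $3k$ vertices, so it solves our problem too. With a forbidden subgraph, such problems are usually studied for large $m$; see \cite{LLZ} for color-critical graphs and \cite{GLY} for independent triangles. For independent cycles we can treat all remaining values of $m$.

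Given $k$ and $m>\binom{3k-1}2$, let $P^m$ be the graph of the form $P_{n,3k-1}$ that has $m$ edges. Write
\begin{equation}\label{eq:gh}
m=\binom{2k-1}2+(2k-1)g+h,\qquad 0\leq h\leq 2k-2 .
\end{equation}
Let $S^m$ be obtained from $S_{2k-1+g,\,2k-1}$ by adding, if $h>0$, a vertex adjacent to $h$ of the dominating vertices. Neither $P^m$ nor $S^m$ has $k$ independent cycles.

\begin{theorem}\label{thmB}
Let $k\geq2$ and $m>\binom{3k-1}2$. If $G$ has $m$ edges, no isolated vertices and no $k$ independent cycles, then
\[
\rho(G)\leq\max\{\rho(S^m),\ \rho(P^m)\},
\]
and equality is possible only if $G\cong S^m$ or $G\cong P^m$. The unique extremal graph is $P^m$ if $m\leq5k^2-5k+1$, and it is $S^m$ if $m\geq5k^2-4k+1$.
\end{theorem}

The proof of Theorem \ref{thmZL} locates the vertices with large Perron entries, which requires $n$ to be large. We instead move the edges of $G$, without lowering a Rayleigh quotient, into one of $k$ explicit graphs that interpolate between $S_{n,2k-1}$ and $P_{n,3k-1}$. The new graph is allowed to contain $k$ independent cycles. This costs nothing, because a convexity argument shows that only the two ends of the family can be extremal.

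Theorems \ref{thmA} and \ref{thmB} are proved in Sections \ref{se2} and \ref{se3}, respectively. Section \ref{se4} contains a comparison with the edge problem and an open question.

\section{Proof of Theorem \ref{thmA}}\label{se2}

A graph on $[n]=\{1,\dots,n\}$ is \emph{shifted} if $N(j)\setminus\{i\}\subseteq N(i)$ whenever $i<j$. In a shifted graph the degrees are non-increasing, and $N(v)$ consists of the $d(v)$ smallest elements of $[n]\setminus\{v\}$. In particular, isomorphic shifted graphs are equal.

Let $k\geq1$, $n\geq3k-1$ and $0\leq t\leq k-1$. Put $s=k-1-t$ and $r=n-3k+1$, and divide $[n]$ into consecutive intervals $V_1,\dots,V_5$ with
\[
|V_1|=2s+1,\quad |V_2|=2t,\quad |V_3|=t+1,\quad |V_4|=s,\quad |V_5|=r .
\]
Thus $V_1\cup V_2=[2k-1]$ and $V_1\cup\dots\cup V_4=[3k-1]$. Let $T(n,k,t)$ be the graph in which $V_1\cup V_2\cup V_3$ is a clique, every vertex of $V_4$ has neighborhood $V_1\cup V_2$, and every vertex of $V_5$ has neighborhood $V_1$. This graph is connected and shifted, and
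\[
T(n,k,0)\cong S_{n,2k-1},\qquad T(n,k,k-1)\cong P_{n,3k-1}.
\]

Fix $\alpha\in[0,1)$. Given a vector $x$ with $x_1\geq\dots\geq x_n\geq0$, define the \emph{weight} of a graph $F$ on $[n]$ by
\[
w(F)=x^TA_\alpha(F)x=\sum_{uv\in E(F)}\big(\alpha(x_u^2+x_v^2)+2(1-\alpha)x_ux_v\big).
\]
The weight of an edge does not decrease when one of its ends is replaced by a vertex with a smaller label. In the first two lemmas, $x$ is an arbitrary vector of this kind. We begin with a standard use of the operation of Kelmans \cite{K}; see \cite{C} for its effect on the spectral radius.

\begin{lemma}\label{lem:sort}
Let $T$ be a shifted graph on $[n]$, and let $F$ be a graph on $[n]$ isomorphic to a subgraph of $T$. Then $T$ has a shifted spanning subgraph $H$ with $e(H)=e(F)$ and $w(H)\geq w(F)$.
\end{lemma}

\begin{proof}
Choose a copy $T'$ of $T$ on $[n]$ with $F\subseteq T'$. For $i<j$, let $\sigma_{ij}$ replace $jv$ by $iv$ for every $v\in N(j)\setminus(N(i)\cup\{i\})$. This keeps the number of edges and does not decrease the weight. Afterwards, a vertex $v\notin\{i,j\}$ is adjacent to $i$ exactly when it was adjacent to at least one of $i,j$, and to $j$ exactly when it was adjacent to both. Hence $\sigma_{ij}F\subseteq\sigma_{ij}T'$. In $T'$ one of the sets $N(i)\setminus\{j\}$ and $N(j)\setminus\{i\}$ contains the other. So $\sigma_{ij}$ either fixes $T'$ or exchanges the labels $i$ and $j$.

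Apply these operations to both graphs simultaneously for as long as one of them can be changed. The process stops, since every change lowers $\sum_{uv\in E}(u+v)$. It ends with shifted graphs $H\subseteq T''$, where $T''\cong T$ and therefore $T''=T$.
\end{proof}

The next lemma is the key step. Deleting a triangle through a vertex of low degree, as we do in its first case, is also a step in the edge count of Rautenbach and Reed \cite{RR}.

\begin{lemma}\label{lem:dom}
Let $k\geq1$ and $n\geq3k-1$, and let $G$ be a graph on $[n]$ without $k$ independent cycles. Then for some $t\in\{0,\dots,k-1\}$, the graph $T(n,k,t)$ has a shifted spanning subgraph $H$ with $e(H)=e(G)$ and $w(H)\geq w(G)$.
\end{lemma}

\begin{proof}
We use induction on $n$, for all $k$ and $x$ at once. Subsets of $[n]$ carry the inherited order and the restriction of $x$. By Lemma \ref{lem:sort}, it is enough to find a graph $F$ on $[n]$, with $e(F)=e(G)$ and $w(F)\geq w(G)$, that is isomorphic to a subgraph of some $T(n,k,t)$.

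If $n=3k-1$, then $T(n,k,k-1)=K_n$ and we take $F=G$. Let $n\geq3k$. By Theorem \ref{thmCH}, some vertex $u$ has $d_G(u)\leq2k-1$.

Suppose first that $u$ lies in a triangle $uab$. Then $k\geq2$, and $G'=G-\{u,a,b\}$ has no $k-1$ independent cycles. Let $H'\subseteq T(n-3,k-1,t)$ be the graph on $V(G')$ given by induction. Form $F$ from $H'$ by restoring $u,a,b$ and all edges of $G$ that meet $\{a,b\}$, and by joining $u$ to the $d_G(u)-2$ smallest vertices of $V(G')$. Then $e(F)=e(G)$ and $w(F)\geq w(G)$. Since $d_G(u)-2\leq2k-3$, the neighbors of $u$ in $V(G')$ lie in the first two classes of $T(n-3,k-1,t)$. Adding $a,b$ to the first class and $u$ to the fourth embeds $F$ in $T(n,k,t)$.

Suppose next that $u$ is not isolated and lies in no triangle. Then some edge $ab$, with $a<b$, lies in no triangle. Contract it to the vertex $a$, and call the resulting graph $G'$. Each edge $bv$ with $v\neq a$ becomes a new edge $av$, so $e(G')=e(G)-1$ and $w(G')\geq w(G-ab)$. Independent cycles of $G'$ lift to independent cycles of $G$, so induction gives $H'\subseteq T(n-1,k,t)$ on $[n]\setminus\{b\}$. Form $F$ from $H'$ by joining $b$ to the smallest vertex of $[n]\setminus\{b\}$. This edge weighs at least as much as $ab$. Adding $b$ to the fifth class embeds $F$ in $T(n,k,t)$.

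Finally, if $u$ is isolated, apply induction to $G-u$ and put $u$ back as an isolated vertex, placed in the fifth class.
\end{proof}

We now take $x$ to be an eigenvector and examine the case of equality.

\begin{lemma}\label{lem:red}
Let $G$ be a graph of order $n\geq3k-1$ with at least one edge and without $k$ independent cycles. Then some $T(n,k,t)$ has a shifted spanning subgraph $H$ with $e(H)=e(G)$ such that $\rho_\alpha(G)<\rho_\alpha(H)$ or $G\cong H$.
\end{lemma}

\begin{proof}
Let $x$ be a nonnegative unit eigenvector for $\rho_\alpha(G)$, and label the vertices so that $x_1\geq\dots\geq x_n$. The graph $H$ of Lemma \ref{lem:dom} satisfies $\rho_\alpha(H)\geq w(H)\geq w(G)=\rho_\alpha(G)$. Suppose that equality holds. Then $x$ is an eigenvector for $\rho_\alpha(H)$, and $A_\alpha(G)x=A_\alpha(H)x$. That is, for every vertex $u$,
\begin{equation}\label{eq:rows}
\sum_{v\in N_G(u)}\big(\alpha x_u+(1-\alpha)x_v\big)=\sum_{v\in N_H(u)}\big(\alpha x_u+(1-\alpha)x_v\big).
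\end{equation}
The non-isolated vertices of $H$ form an interval $[p]$ and induce a connected graph. So $x$ is positive on $[p]$ and zero elsewhere. By \eqref{eq:rows} for $u>p$, no edge of $G$ leaves $[p]$.

Let $U=\{u\in[p]:N_G(u)\neq N_H(u)\}$, and suppose that $U\neq\varnothing$. For $u\in U$ all terms in \eqref{eq:rows} are positive, so $N_G(u)\setminus N_H(u)$ and $N_H(u)\setminus N_G(u)$ are both nonempty. Both sets lie in $U$. Thus $H[U]$ has neither an isolated vertex nor a dominating vertex. But $H$ is shifted. As $\max U$ has a neighbor in $H[U]$, it is adjacent to $\min U$, and then $\min U$ dominates $H[U]$, a contradiction. Hence $U=\varnothing$ and $H\subseteq G$. Since $e(H)=e(G)$, we get $H=G$.
\end{proof}

It remains to compare the graphs $T(n,k,t)$ with one another.

\begin{lemma}\label{lem:convex}
If $n\geq3k$ and $0<t<k-1$, then
\[
\rho_\alpha(T(n,k,t))<\max\{\rho_\alpha(S_{n,2k-1}),\ \rho_\alpha(P_{n,3k-1})\}.
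\]
\end{lemma}

\begin{proof}
Let $\lambda=\rho_\alpha(T(n,k,t))$. By symmetry, the Perron vector takes a constant value $y_i>0$ on $V_i$. The eigenvalue equations on $V_3$ and $V_4$ give
\[
\big(\lambda-\alpha(2k-1)-t\big)y_3=(1-\alpha)\big(|V_1|y_1+|V_2|y_2\big)=\big(\lambda-\alpha(2k-1)\big)y_4 ,
\]
so $y_3>y_4$.

Keep $\lambda,y_1,\dots,y_5$ fixed. For $\tau\in\{0,\dots,k-1\}$, the class sizes and the degrees in $T(n,k,\tau)$ are
\begin{align*}
(n_1,\dots,n_5)&=(2k-1-2\tau,\ 2\tau,\ \tau+1,\ k-1-\tau,\ r),\\
(d_1,\dots,d_5)&=(n-1,\ 3k-2,\ 2k-1+\tau,\ 2k-1,\ 2k-1-2\tau).
\end{align*}
Let $f(\tau)$ be the value of the quadratic form of $A_\alpha(T(n,k,\tau))-\lambda I$ at the vector equal to $y_i$ on the $i$th class. With $Y_i=n_iy_i$, we have
\begin{align*}
f(\tau)={}&\sum_{i=1}^5(\alpha d_i-\lambda)n_iy_i^2\\
&+(1-\alpha)\Big((Y_1+Y_2+Y_3)^2+2(Y_1+Y_2)Y_4+2Y_1Y_5-\sum_{i=1}^3n_iy_i^2\Big).
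\end{align*}
This is a quadratic polynomial in $\tau$. Writing $\delta=2y_2-2y_1$, its leading coefficient is
\[
\alpha y_3^2+(1-\alpha)\big((\delta+y_3)^2-2\delta y_4\big)
=\alpha y_3^2+(1-\alpha)\big((\delta+y_3-y_4)^2+y_4(2y_3-y_4)\big)>0 .
\]
So $f$ is strictly convex. Since $f(t)=0$, either $f(0)>0$ or $f(k-1)>0$, and the Rayleigh principle gives the lemma.
\end{proof}

The last two lemmas locate the transitions. Recall that $r=n-3k+1$.

\begin{lemma}\label{lem:adj}
Let $k\geq2$ and $r\geq1$. Then $\rho(S_{n,2k-1})>\rho(P_{n,3k-1})$ if $2r\geq k$, and $\rho(S_{n,2k-1})<\rho(P_{n,3k-1})$ otherwise.
\end{lemma}

\begin{proof}
Write $\rho=\rho(P_{n,3k-1})=3k-2+\eps$, where $\eps>0$. Scale the Perron vector to be $1$ at the dominating vertex. It is then $1/(1+\eps)$ on the rest of the clique and $1/\rho$ on the pendant vertices. So $\rho=(3k-2)/(1+\eps)+r/\rho$, that is,
\begin{equation}\label{eq:pine}
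r=\frac{\eps}{1+\eps}\,\rho(\rho+1).
\end{equation}
Expanding, we obtain
\begin{equation}\label{eq:pine2}
r-\eps(4k-2+\eps)=\frac{\eps}{1+\eps}(k-1)(9k-4+2\eps)>0 .
\end{equation}
On the other hand, $\rho(S_{n,2k-1})$ is the positive root of $\phi(z)=z(z-2k+2)-(2k-1)(k+r)$. If $2r\leq k-1$, then $\phi(3k-2)=k(k-1)-(2k-1)r>0$, and so $\rho(S_{n,2k-1})<3k-2<\rho$. If $2r\geq k$, then by \eqref{eq:pine2},
\[
\phi(\rho)=k(k-1)+\eps(4k-2+\eps)-(2k-1)r\leq\eps(4k-2+\eps)-r<0,
\]
and so $\rho<\rho(S_{n,2k-1})$.
\end{proof}

\begin{lemma}\label{lem:q}
Let $k\geq2$ and $r\geq1$. Then $q(S_{n,2k-1})>q(P_{n,3k-1})$ if $3r\geq k$, and $q(S_{n,2k-1})<q(P_{n,3k-1})$ otherwise.
\end{lemma}

\begin{proof}
Write $q=q(P_{n,3k-1})=6k-4+\eps$, where $\eps>0$. The Perron entries are now $1$, $1/(1+\eps)$ and $1/(q-1)$, and the equation at the dominating vertex gives
\begin{equation}\label{eq:qpine}
\frac{rq}{q-1}=\eps+\frac{(3k-2)\eps}{1+\eps}=\frac{\eps(3k-1+\eps)}{1+\eps}.
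\end{equation}
The number $q(S_{n,2k-1})$ is the larger root of $\phi(z)=z^2-(7k-5+r)z+4(k-1)(2k-1)$, and $\phi(2k-1)<0$. If $3r\leq k-1$, then $\phi(6k-4)=2k(k-1)-(6k-4)r>0$, and so $q(S_{n,2k-1})<6k-4<q$.

Now let $3r\geq k$. We must show that
\[
\phi(q)=2k(k-1)+\eps(q-k+1)-rq
\]
is negative. If $\eps>\frac12$, then \eqref{eq:qpine} gives
\[
rq>\eps(q-1)+\tfrac13(6k-5)(3k-2)>\eps(q-k+1)+2k(k-1).
\]
If $\eps\leq\frac12$, then $(2+\eps)/(1+\eps)\geq\frac53$, and \eqref{eq:qpine} gives
\[
(2+\eps)r\geq\tfrac53\eps(3k-1+\eps)\Big(1-\frac1q\Big)>\eps(q-k+2)\Big(1-\frac1q\Big)\geq\eps(q-k+1).
\]
Adding $6(k-1)r\geq2k(k-1)$, we again get $\phi(q)<0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmA}.}
We may assume that $G$ has an edge. By Lemmas \ref{lem:red} and \ref{lem:convex},
\[
\rho_\alpha(G)\leq\rho_\alpha(H)\leq\rho_\alpha(T(n,k,t))\leq\max\{\rho_\alpha(S_{n,2k-1}),\ \rho_\alpha(P_{n,3k-1})\}.
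\]
Equality in the first step gives $G\cong H$. Equality in the second gives $H=T(n,k,t)$ by the Perron--Frobenius theorem, since $T(n,k,t)$ is connected and $\alpha<1$. Equality in the third gives $t\in\{0,k-1\}$. Statements (i) and (ii) follow from Lemmas \ref{lem:adj} and \ref{lem:q}.
\hfill$\Box$

\section{Proof of Theorem \ref{thmB}}\label{se3}

In this section $\alpha=0$, $k\geq2$ and $\ell=2k-1$. Lemma \ref{lem:red} preserves the number of edges, but we may no longer enlarge $H$ to $T(n,k,t)$. As is customary for problems with prescribed size, we compare $e(H)$ with the size of a complete split graph of the same spectral radius. Put
\[
\psi_j(z)=z^2-(j-1)z+\binom j2,\qquad \df(F)=e(F)-\psi_\ell(\rho(F)).
\]
We call $\df(F)$ the \emph{defect} of $F$. Note that $\psi_\ell$ is increasing for $z\geq k-1$.

Let $F$ be a connected shifted graph on $[n]$ with $n\geq 2$ and spectral radius $\rho$. We always scale its Perron vector $x$ so that $x_1=1$. Vertex $1$ is dominating and the neighborhoods are nested, so the eigenvalue equations give
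\begin{equation}\label{eq:basic}
1=x_1\geq\dots\geq x_n\geq\frac1\rho,\qquad \sum_vx_v=\rho+1,\qquad (\rho+1)(1-x_v)=\sum_{u\notin N(v)\cup\{v\}}x_u .
\end{equation}
Let $N^-(v)=\{u\in N(v):u<v\}$ and $d^-(v)=|N^-(v)|$.

\begin{lemma}\label{lem:id}
If $[j+1]$ is a clique in the connected shifted graph $F$, then
\begin{equation}\label{eq:id}
e(F)-\psi_j(\rho)=\sum_{v>j+1}\Big(\big(j-d^-(v)\big)x_v+\sum_{u\in N^-(v)}(1-x_u)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Summing the eigenvalue equations gives $\sum_{uv\in E(F)}(x_u+x_v)=\rho(\rho+1)$. Since $\psi_j(\rho)=(\rho-j)(\rho+1)+\binom{j+1}2$, the left side of \eqref{eq:id} equals
\[
\sum_{uv\in E(F)}(1-x_u-x_v)+j\sum_vx_v-\binom{j+1}2 .
\]
The edges and vertices inside $[j+1]$ contribute exactly $\binom{j+1}2$ to the two sums. Grouping the other edges by their larger end gives \eqref{eq:id}.
\end{proof}

Let $g,h$ be as in \eqref{eq:gh}, and note that $g\geq1$. Label $S^m$ so that it is shifted, and put $\rho^*=\rho(S^m)\geq\ell$ and $v_0=\ell+g+1$. The Perron vector $y$ of $S^m$ equals $1$ on $[h]$, $b$ on $[\ell]\setminus[h]$, $c$ on $[\ell+g]\setminus[\ell]$, and $z$ at $v_0$, where
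\begin{equation}\label{eq:y}
z=\frac h{\rho^*},\qquad b=1-\frac z{\rho^*+1},\qquad c=\frac{h+(\ell-h)b}{\rho^*}.
\end{equation}
When $h=0$ the vertex $v_0$ is absent, and these formulas hold with $z=0$.

\begin{lemma}\label{lem:defS}
We have $\displaystyle 0\leq\df(S^m)\leq\frac{h(\ell-h)}\ell\leq\frac{k(k-1)}{2k-1}<\frac\ell4$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:id} and \eqref{eq:y},
\[
\df(S^m)=(g-1)(\ell-h)(1-b)+(\ell-h)z=h(\ell-h)\frac{\rho^*+g}{\rho^*(\rho^*+1)} .
\]
As $S^m$ contains $S_{\ell+g,\ell}$, we have $\rho^*(\rho^*-\ell+1)\geq g\ell$, that is, $\rho^*(\rho^*+1)\geq\ell(\rho^*+g)$. Finally, $h(2k-1-h)\leq k(k-1)$ for every integer $h$.
\end{proof}

\begin{lemma}\label{lem:range}
If $\binom{3k-1}2<m\leq5k^2-5k+1$, then $\rho(S^m)<\rho(P^m)$. If $m\geq5k^2-4k+1$, then $\rho(S^m)>\rho(P^m)$.
\end{lemma}

\begin{proof}
We have $\psi_\ell(3k-2)=5k^2-5k+1=\binom{3k-1}2+\binom k2$. In the first range, $\df(S^m)\geq0$ therefore gives $\rho(S^m)\leq3k-2<\rho(P^m)$.

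In the second range, $P^m$ has $r\geq k(k+1)/2$ pendant vertices. Write $\rho=\rho(P^m)=3k-2+\eps$ and $\theta=\eps/(1+\eps)$. By \eqref{eq:pine2},
\[
\df(P^m)=r-\binom k2-\eps(4k-2+\eps)\geq(k-1)\Big((9k-4)\theta-\frac k2\Big).
\]
We want $\df(P^m)>\df(S^m)$. By Lemma \ref{lem:defS}, it suffices to show that
\[
(9k-4)\theta>\frac k2+\frac k{2k-1}=\frac{k+1}2+\frac1{4k-2}.
\]
This holds if $\eps\geq\frac13$, as then $\theta\geq\frac14$. If $\eps<\frac13$, then $\rho(\rho+1)<9k^2-6k$, so \eqref{eq:pine} gives $\theta>\frac{k+1}{2(9k-6)}$. Hence $(9k-4)\theta>\frac{k+1}2+\frac{k+1}{9k-6}>\frac{k+1}2+\frac1{4k-2}$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thmB}.}
Suppose that $\rho(G)\geq\max\{\rho(S^m),\rho(P^m)\}$. Let $H\subseteq T(n,k,t)$ be given by Lemma \ref{lem:red}, and delete its isolated vertices. They form a final segment of $[n]$, and at least $3k$ vertices remain because $m>\binom{3k-1}2$. So, after redefining $n$, the graph $H$ is a connected shifted spanning subgraph of $T(n,k,t)$. We shall show that $H\cong S^m$ or $H\cong P^m$. Then $\rho(G)=\rho(H)$, so $G\cong H$ by Lemma \ref{lem:red}, and Lemma \ref{lem:range} completes the proof.

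Write $\rho=\rho(H)=3k-2+\eps$. We have $\eps>0$, since $\rho\geq\rho(P^m)$. Let $x$ be the Perron vector of $H$, and put $X=\sum_{v\in V_5}x_v$. Since $\rho\geq\rho^*$, Lemma \ref{lem:defS} gives
\begin{equation}\label{eq:small}
\df(H)\leq\df(S^m)\leq\frac{h(\ell-h)}\ell<\frac\ell4 .
\end{equation}

\medskip\noindent
\textbf{Claim 1. The set $[\ell+1]$ is a clique of $H$.}
\medskip

Let $j$ be maximal such that $[j+1]$ is a clique. As $H$ is shifted, $d^-(v)\leq j$ for all $v$, so $m\geq\psi_j(\rho)$ by Lemma \ref{lem:id}. Also $\psi_i(\rho)-\psi_{i+1}(\rho)=\rho-i>k$ for every $i<\ell$. So $j<\ell$ would give $\df(H)>k$, contrary to \eqref{eq:small}. This proves the claim.

\medskip
Thus $\df(H)$ is the sum in \eqref{eq:id} with $j=\ell$. The term of a vertex in $V_4$ is nonnegative, and the term of $v\in V_5$ is at least $2tx_v$. For $1\leq i\leq t$, the term of the vertex $\ell+1+i\in V_3$ is at least $-i$. Hence
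\begin{equation}\label{eq:lower}
\df(H)\geq t\Big(2X-\frac{t+1}2\Big).
\end{equation}

\medskip\noindent
\textbf{Claim 2. Either $t=0$ or $t=k-1$.}
\medskip

Suppose that $t\geq1$ and $s=k-1-t\geq1$. Put $\eta=X/(\rho+1)$ and $Y=\sum_{v\leq\ell}x_v$. By \eqref{eq:basic}, we have $1-x_v\geq\eta$ for $v\in V_2$, so $Y\leq\ell-2t\eta$. The eigenvalue equations give $\rho x_{\ell+1}\leq Y+tx_{\ell+1}$, and $\rho x_v\leq Y$ for $v\in V_4$. Since $\rho-t>\ell+s$, it follows that
\begin{equation}\label{eq:entries}
x_v\leq\frac Y{\ell+s}\quad(v\in V_3),\qquad x_v\leq\frac Y{3k-2}\quad(v\in V_4).
\end{equation}
Let
\[
\Gamma=1+\frac{t+1}{\ell+s}+\frac s{3k-2}=\frac{3k-1}{\ell+s}+\frac s{3k-2}.
\]
The entries outside $V_5$ sum to $(\rho+1)(1-\eta)$, and by \eqref{eq:entries} this sum is at most $\Gamma Y$. So $(3k-1)(1-\eta)\leq\Gamma(\ell-2t\eta)$. Using $\Gamma\geq(3k-1)/(\ell+s)$ and $\ell+s-2t=3s+1$, we get
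\[
3k-1-\ell\Gamma\leq\eta(3k-1-2t\Gamma)\leq(3k-1)\eta\,\frac{3s+1}{\ell+s}.
\]
On the other hand, $\ell+s=3k-2-t$ gives
\[
(\ell+s)(3k-1-\ell\Gamma)=s\Big(k+\frac{\ell t}{3k-2}\Big)>s\Big(k+\frac{2t}3\Big).
\]
As $s/(3s+1)\geq\frac14$, we conclude that
\begin{equation}\label{eq:X}
X\geq(3k-1)\eta>\frac{3k+2t}{12}.
\end{equation}
If $t\geq2$, then \eqref{eq:lower}, \eqref{eq:X} and $t\leq k-2$ give $\df(H)>t(3k-t-3)/6\geq\ell/3$, contrary to \eqref{eq:small}.

Now let $t=1$, so that $k\geq3$. Then $\eta>\frac1{12}$ by \eqref{eq:X}, and $x_{\ell+2}\leq x_{\ell+1}\leq\frac{2k-1}{3k-3}\leq\frac56$ by \eqref{eq:entries}. If $d^-(\ell+2)\leq\ell$, the term of $\ell+2$ in \eqref{eq:id} is nonnegative. Otherwise $N^-(\ell+2)=[\ell+1]$, and this term is at least
\[
-x_{\ell+2}+(1-x_{\ell+1})+2\eta>-\tfrac12 .
\]
In both cases $\df(H)>2X-\frac12>\frac k2-\frac16>\frac\ell4$, which again contradicts \eqref{eq:small}.

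\medskip\noindent
\textbf{Claim 3. If $t=k-1$, then $H\cong P^m$.}
\medskip

The vertices of $V_5$ are now pendant, so $|V_5|=\rho X$. Let $M$ be the set of non-edges of $H$ inside $[3k-1]$. We have $\sum_{v=2}^{3k-1}(1-x_v)=X-\eps$. Summing the last equation of \eqref{eq:basic} over $2\leq v\leq3k-1$ therefore gives
\[
(1+\eps)X=(\rho+1)\eps+\sum_{uv\in M}(x_u+x_v).
\]
If $\eps\geq1$, then $X\geq(\rho+1)/2\geq3k/2$, and \eqref{eq:lower} contradicts \eqref{eq:small}. So $\eps<1$. Now
\[
m-\binom{3k-1}2=\rho X-|M|=\frac\eps{1+\eps}\rho(\rho+1)+\sum_{uv\in M}\Big(\frac{\rho(x_u+x_v)}{1+\eps}-1\Big).
\]
The first term on the right increases with $\rho$, and $\rho\geq\rho(P^m)$. By \eqref{eq:pine}, this term is at least $m-\binom{3k-1}2$. Every term of the last sum is positive, since $\rho(x_u+x_v)\geq2$. Hence $M=\varnothing$ and $H\cong P^m$.

\medskip\noindent
\textbf{Claim 4. If $t=0$, then $H=S^m$.}
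\medskip

Here $d^-(v)\leq\ell$ for all $v$. Every vertex $v\neq\ell$ that is not adjacent to $\ell$ has $v>\ell+1$ and $d^-(v)<\ell$. So \eqref{eq:basic}, \eqref{eq:id} and \eqref{eq:small} give
\[
(\rho+1)(1-x_\ell)\leq\df(H)\leq\frac{h(\ell-h)}\ell .
\]
By \eqref{eq:y}, we have $\rho^*c\leq\ell$ and $b\geq\frac34>\frac h{\rho+1}$. Therefore
\[
\rho^*cx_\ell\geq\rho^*c-\ell(1-x_\ell)\geq h+(\ell-h)\Big(b-\frac h{\rho+1}\Big)>h=\rho^*z ,
\]
that is, $cx_\ell>z$.

We finish with the double eigenvector identity, which Rowlinson \cite{R} used for the unrestricted problem. Add isolated vertices so that $H$ and $S^m$ have a common vertex set containing $v_0$, and extend $x$ and $y$ by zeros. Put $E^+=E(S^m)\setminus E(H)$, $E^-=E(H)\setminus E(S^m)$ and $\mu(uv)=x_uy_v+x_vy_u$. Then $|E^+|=|E^-|$ and
\begin{equation}\label{eq:double}
(\rho^*-\rho)\,x^Ty=x^T\big(A(S^m)-A(H)\big)y=\sum_{uv\in E^+}\mu(uv)-\sum_{uv\in E^-}\mu(uv).
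\end{equation}
Every edge of $E^+\cup E^-$ has the form $uv$ with $u\leq\ell<v$, and is of one of four types:
\begin{itemize}
\item[(a)] $uv\in E^+$ and $v<v_0$; then $\mu(uv)\geq cx_\ell+bx_{v_0}>z+bx_{v_0}$;
\item[(b)] $uv\in E^+$, $v=v_0$ and $u\leq h$; then $\mu(uv)=zx_u+x_{v_0}>x_{v_0}$;
\item[(c)] $uv\in E^-$, $v=v_0$ and $u>h$; then $\mu(uv)\leq z+bx_{v_0}$;
\item[(d)] $uv\in E^-$ and $v>v_0$; then $\mu(uv)\leq x_{v_0}$.
\end{itemize}
We have $z+bx_{v_0}\geq x_{v_0}$, because $1-b\leq z$. Types (b) and (c) cannot both occur, because $H$ is shifted. So $\mu$ is strictly larger on every edge of $E^+$ than on every edge of $E^-$. If these sets were nonempty, \eqref{eq:double} would give $\rho^*>\rho$, a contradiction. Hence $H=S^m$.

\medskip
Claims 2--4 show that $H\cong S^m$ or $H\cong P^m$, as required.
\hfill$\Box$

\section{Concluding remarks}\label{se4}

Zhai and Liu \cite{ZL} were motivated by the question of when an edge problem and its spectral version have the same extremal graphs. For independent cycles the two can now be compared at every order. With $r=n-3k+1$, the complete split graph maximizes the number of edges exactly when $r\geq k/4$, the signless Laplacian spectral radius exactly when $r\geq k/3$, and the spectral radius exactly when $r\geq k/2$. In particular, the graph of maximum spectral radius fails to have the maximum number of edges precisely when $\frac{13}4k-1<n<\frac72k-1$.

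Our argument gives no control over the lengths of the cycles, since Lemma \ref{lem:dom} contracts edges. For $n\geq 3k$, however, adding any edge to $S_{n,2k-1}$ or to $P_{n,3k-1}$ creates $k$ independent triangles. This suggests the following question.

\begin{prob}
Let $k\geq2$ and $n\geq3k$. Must every $n$-vertex graph $G$ with
$\rho(G)>\max\{\rho(S_{n,2k-1}),\rho(P_{n,3k-1})\}$
contain $k$ independent cycles, each of length at most four?
\end{prob}

\end{document}
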